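\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}{Definition}

\newcommand\N{\mathbb{N}}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\E{\mathbb{E}}
\newcommand\Prob{\mathbb{P}}
\newcommand\I{\mathcal{I}}
\newcommand\F{\mathcal{F}}
\newcommand\M{\mathcal{M}}

\title{No fixation in the zero-temperature\\ $\pm J$ spin glass on $\Z^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the zero-temperature Glauber dynamics of the Ising model on $\Z^d$ with i.i.d.\ couplings $\pm J$. For $d\geq3$, the question whether this process converges was left open by Gandolfi, Newman and Stein in 2000. We show that it does not: in every dimension $d\geq2$, a positive density of spins flip infinitely often, and these spins form connected sets of unbounded size. Combined with earlier results, this decides convergence for all non-constant i.i.d.\ couplings: the process converges if and only if their law has no atoms. For the homogeneous ferromagnet, where the question remains open, we show that spins can settle at most at a polynomial rate.
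\end{abstract}

\section{Introduction}\label{intro}

\paragraph{Background.}
When a magnet is cooled abruptly to temperature zero, its spins can no longer make moves that raise the energy. The first thing to ask about such a system is whether it comes to rest. In the language of opinion dynamics, every agent holds one of two opinions, wants to agree with its friends and disagree with its rivals, and tosses a coin when indifferent. Will every agent eventually make up its mind?

Moves that lower the energy die out locally, so the answer depends on the moves that leave it unchanged. These are hardest to control when all bonds have the same strength, as in the $\pm J$ version of the Edwards--Anderson spin glass \cite{EA}. We refer to Newman and Stein \cite{NS} for a survey and for the physical background.

\paragraph{A mathematical model for a deep quench.}
Let $G=(V,E)$ be a connected graph of bounded degree. Our main example is $\Z^d$ with nearest-neighbor edges. The edges carry i.i.d.\ \emph{couplings} $(J_e)_{e\in E}$ with law $\nu$, which do not change in time. The vertices carry \emph{spins} $\sigma_t(v)\in\{-1,+1\}$. The initial spins are i.i.d.\ and independent of the couplings, with $\Prob(\sigma_0(v)=+1)=\lambda$. In the configuration $\sigma$, the spin at $v$ flips at rate $1$, $\frac12$ or $0$ according as
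\begin{equation}\label{field}
\sum_{w:\,\langle v,w\rangle\in E}J_{\langle v,w\rangle}\,\sigma(v)\,\sigma(w)
\end{equation}
is negative, zero or positive. We write $\Prob$ for the joint law of couplings, initial spins and dynamics.

The \emph{$\pm J$ model} is the case $\nu=\alpha\delta_J+(1-\alpha)\delta_{-J}$ with $J>0$ and $\alpha\in(0,1)$. The \emph{homogeneous ferromagnet} is the case $\nu=\delta_J$. In both we may and will take $J=1$.

\paragraph{Previous work.}
Let $\lambda=\frac12$. A model is of type $\F$ if all spins flip finitely often, of type $\I$ if all flip infinitely often, and of type $\M$ otherwise, see Definition \ref{types}. On $\Z^d$, every $\nu$ without atoms gives type $\F$. This is due to Nanda, Newman and Stein \cite{NNS} for finite mean and to De Santis and Newman \cite{DN} in general. Gandolfi, Newman and Stein \cite{GNS} classified all $\nu$ for $d=1$. For $d\geq2$ they proved type $\M$ whenever $\nu$ has an atom and $|J_e|$ is not a.s.\ constant. Their main theorem is that the $\pm J$ model on $\Z^2$ is of type $\M$, and they posed the $\pm J$ and homogeneous models in $d\geq3$ as open problems.

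For the $\pm J$ model in $d\geq3$, the closest result is the main theorem of Cerqueti and De Santis \cite{CD}. They exclude type $\F$ for a dynamics whose temperature tends to zero quickly but is strictly positive at all times. Their theorem does not cover temperature zero, and to our knowledge that case has remained open.

The homogeneous ferromagnet is of type $\I$ for $d=1,2$, see \cite{Arratia,NNS}. Simulations by Stauffer \cite{Stauffer} suggest that this might fail for $d>4$. Non-convergence is also known on regular trees of even degree \cite{Tessler} and on sufficiently thick two-dimensional slabs \cite{DKNS}. For planar and one-dimensional quasi-transitive graphs see \cite{DL,DeSantis}.

\paragraph{Our results.}
We use the terminology of \cite{GNS}.

\begin{definition}\label{types}
A vertex is an \emph{$\I$-site} if its spin flips infinitely often, and an \emph{$\F$-site} otherwise. The connected components of the set of $\I$-sites are called \emph{$\I$-clusters}. A model is of
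\begin{enumerate}[(i)]
\item \emph{type $\F$} if a.s.\ all vertices are $\F$-sites, that is, $\sigma_t$ converges a.s.;
\item \emph{type $\I$} if a.s.\ all vertices are $\I$-sites;
\item \emph{type $\M$} if a.s.\ there are vertices of both kinds.
\end{enumerate}
\end{definition}

Our main theorem answers the convergence question for the $\pm J$ model.

\begin{theorem}\label{main}
Consider the $\pm J$ model on $\Z^d$ with $d\geq2$, $\alpha\in(0,1)$ and $\lambda\in[0,1]$. Almost surely, the $\I$-sites have positive density, so that $\sigma_t$ does not converge. Moreover, for every $n\in\N$, the vertices lying in $\I$-clusters of size at least $n$ a.s.\ have positive density.
\end{theorem}

Thus an arbitrarily small concentration of antiferromagnetic bonds prevents convergence, even if all spins agree initially. The theorem rules out type $\F$. It does not decide between the types $\I$ and $\M$ for $d\geq3$. As far as convergence is concerned, it was the last missing case among the disordered models.

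\begin{corollary}\label{criterion}
Let $d\geq2$ and $\lambda=\frac12$, and let $\nu$ be any law on $\R$ other than a point mass. If $\nu$ has no atoms, then $\sigma_t$ converges a.s. If $\nu$ has an atom, then a.s.\ $\sigma_t$ does not converge.
\end{corollary}

For the homogeneous ferromagnet we obtain only a partial result. Let $\tau\in(0,\infty]$ be the time of the first flip at the origin.

\begin{theorem}\label{slow}
Consider the homogeneous ferromagnet on $\Z^d$ with $d\geq3$ and $\lambda=\frac12$. Either the model is of type $\I$, or
\[\E\big[\tau^a\,\mathbf 1_{\{\tau<\infty\}}\big]=\infty\quad\text{for all }a>d.\]
\end{theorem}

So if a positive fraction of the spins never flips in high dimensions, then the fraction that has not flipped by time $t$ cannot approach its limit faster than polynomially.

\paragraph{Comparison with the compass model.}
Our approach has parallels with the work of Gantert, Heydenreich and Hirscher \cite{GHH} on the compass model, an opinion dynamics with values in the circle. They pass from opinions to edge differences, which form a Markov process of their own. They then use a rare event on which the clocks at the boundary of a finite region are silent while the differences inside are cleared away \cite[Cor.\ 3.2, Prop.\ 5.1]{GHH}. Ergodicity turns this local event into a statement about densities.

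We also use a quiet boundary around a cleared region, but our setting presents two obstacles. In a spin glass, no sequence of updates can clear the differences, because frustration is conserved. And the boundary has to be quiet forever, whereas clocks can be silenced only for a finite time. We overcome both by clearing the differences in the \emph{initial} configuration and by choosing a boundary that would have come to rest anyway. The essential step is Lemma \ref{reschedule}: the early clock rings on this boundary can be absorbed into the initial configuration without changing the outcome of any remaining ring. No monotonicity of the dynamics is needed.

Two ingredients have earlier sources. The difference process of the $\pm J$ model is the classical contour representation, used for $d=2$ in \cite{GNS}. Local modifications of graphical constructions appear, for other purposes, in \cite{AABT,DS,TV}.

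\paragraph{Organization of the paper.}
Section \ref{prelim} sets up the difference process and its construction. In Section \ref{traps} we exhibit finite patterns that stay in motion forever when left alone. Section \ref{silence} shows how to silence finitely many clocks. In Section \ref{nofix} we use this to plant the patterns, which proves Theorem \ref{main} and Corollary \ref{criterion}. Theorem \ref{slow} is proved in Section \ref{homog}, and Section \ref{future} lists what remains open.

\section{Preliminaries}\label{prelim}

From now on all couplings are $\pm1$, except in the proof of Corollary \ref{criterion}. For $K\subseteq V$, let $\partial K$ be the set of vertices outside $K$ with a neighbor in $K$. An edge \emph{touches} $K$ if it has at least one endpoint in $K$.

\subsection{The difference process}

\begin{definition}
For $e=\langle v,w\rangle\in E$, let
\[\Delta_t(e)=\tfrac12\big(1-J_e\,\sigma_t(v)\,\sigma_t(w)\big)\in\{0,1\}.\]
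The edge $e$ is \emph{unsatisfied} at time $t$ if $\Delta_t(e)=1$, and \emph{satisfied} otherwise. We write $u_t(v)$ for the number of unsatisfied edges at $v$.
\end{definition}

At time $t$, the sum \eqref{field} equals $\deg(v)-2u_t(v)$. A flip at $v$ changes the state of every edge at $v$ and of no other edge. Hence $(\Delta_t)_{t\geq0}$ is a Markov process whose rules do not involve the couplings.

In the $\pm J$ model, conditionally on $\sigma_0$, the variables $\Delta_0(e)$ are independent, and each equals $1$ with probability $\alpha$ or $1-\alpha$.

\subsection{The graphical construction}\label{graphical}

Attach independent rate-one Poisson processes to the vertices, and give each Poisson point an independent uniform mark $b\in\{0,1\}$. A triple $(v,t,b)$ of vertex, time and mark is called a \emph{ring}, and $\Pi$ is the set of all rings. Almost surely, the ring times are distinct and each vertex has finitely many rings in bounded time intervals.

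A ring at $w$ is a \emph{parent} of a ring at $v$ if it occurs earlier and $w$ is equal or adjacent to $v$. A \emph{chain} is a sequence of rings in which each is a parent of the preceding one. The \emph{ancestors} of a ring are the other rings that lie on chains starting from it. If $M$ is the maximal degree, a first moment bound gives
\begin{equation}\label{cone}
\Prob\big(\text{a chain of $\ell$ rings starts at $v$ during }(0,t]\big)\leq\frac{((M+1)\,t)^\ell}{\ell!}.
\end{equation}
So a.s.\ every ring has finitely many ancestors. We consider only sets of rings with these almost sure properties. They are preserved when rings are deleted.

Given $(\Delta_0,\Pi)$, we call a ring $(v,t,b)$ \emph{effective} if
\begin{equation}\label{rule}
2u_{t-}(v)+b>\deg(v),
\end{equation}
where for $e=\langle v,w\rangle$
\begin{equation}\label{parity}
\Delta_t(e)=\Delta_0(e)+\#\{\text{effective rings at $v$ or $w$ in }(0,t]\}\pmod 2.
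\end{equation}
Whether a ring is effective depends only on its mark, on $\Delta_0$ at its vertex, and on which of its parents are effective. A parent has fewer ancestors than its child, so \eqref{rule} and \eqref{parity} define the process uniquely. Spins flip exactly at the effective rings, which gives the rates described in Section \ref{intro}. By \emph{induction over the rings} we mean induction on the number of ancestors.

\subsection{Ergodicity on \texorpdfstring{$\Z^d$}{Zd}}

Let $\mathbf e_1,\dots,\mathbf e_d$ be the unit vectors. For $v\in\Z^d$, let $Y_v$ consist of $\sigma_0(v)$, the rings at $v$ and the couplings of the edges $\langle v,v+\mathbf e_i\rangle$, $1\leq i\leq d$. The field $(Y_v)$ is i.i.d., and the process is a translation-covariant function of it. The multiparameter ergodic theorem therefore gives the following.

\begin{lemma}\label{ergodic}
For every $n\in\N$, the fraction of vertices in $\{-N,\dots,N\}^d$ that lie in an $\I$-cluster of size at least $n$ converges a.s., as $N\to\infty$, to the probability that the origin lies in such a cluster.
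\end{lemma}

\section{Asymptotics of finite patterns}\label{traps}

We first look at the difference process started with finitely many unsatisfied edges.

\begin{definition}
Let $B\subseteq V$ be finite, connected and non-empty. A configuration $\xi\in\{0,1\}^E$ is a \emph{trap on $B$} if all its unsatisfied edges touch $B$ and, for almost every $\Pi$, the process built from $(\xi,\Pi)$ has the following property:
\begin{equation}\label{trap}
\text{all vertices in $B$ flip infinitely often, and no other vertex ever flips.}
\end{equation}
\end{definition}

\subsection{Traps on a single vertex}

\begin{lemma}\label{single}
Let $o$ be a vertex of even degree whose neighbors all have degree at least $3$. Then there is a trap on $\{o\}$.
\end{lemma}

\begin{proof}
Let exactly half of the edges at $o$ be unsatisfied, and let all other edges be satisfied. A neighbor of $o$ then has at most one unsatisfied edge, and a vertex further away has none. By \eqref{rule}, neither can flip. The vertex $o$ flips at each of its rings with mark $1$, and the new configuration is of the same kind.
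\end{proof}

\subsection{Traps on cubes}

The next example is a monotone interface pinned along the edges of a cube. It is the familiar mechanism behind the blinker states seen in simulations \cite{OKR}.

\begin{lemma}\label{cube}
For $d\geq2$ and $n\in\N$, there is a trap on $B=\{0,\dots,n-1\}^d\subseteq\Z^d$.
\end{lemma}

\begin{proof}
Let $\mathcal X$ be the finite set of configurations in which every unsatisfied edge touches $B$ and every axis-parallel line meeting $B$ contains exactly one unsatisfied edge. Let $\xi\in\mathcal X$ be the configuration whose unsatisfied edges are $\langle v-\mathbf e_i,v\rangle$ for $1\leq i\leq d$ and $v\in B$ with $v_i=0$.

Consider any configuration in $\mathcal X$. A vertex outside $B$ has at most one neighbor in $B$, hence at most one unsatisfied edge. As $d\geq2$, it cannot flip. A vertex $v\in B$ has at most $d$ unsatisfied edges. It can flip only if the unsatisfied edge on each of the $d$ lines through $v$ is incident to $v$. In that case it flips at rate $\frac12$, and each of these $d$ unsatisfied edges moves to the other side of $v$.

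So the process stays in $\mathcal X$, and every transition can be undone. The states reachable from $\xi$ thus form a finite irreducible class, and each transition within this class is a.s.\ made infinitely often.

It remains to find, for each $v\in B$, a transition in this class that flips $v$. Start from $\xi$ and flip the vertices of $B$ in lexicographic order. When it is the turn of $v$, the vertices already flipped on the line through $v$ in direction $i$ are exactly those of $B$ with smaller $i$th coordinate. The unsatisfied edge of this line is therefore $\langle v-\mathbf e_i,v\rangle$. This holds for every $i$, so $v$ can flip.
\end{proof}

These patterns occur with positive density in the initial configuration of the $\pm J$ model, surrounded by arbitrarily thick layers of satisfied edges. That alone does not prove Theorem \ref{main}. Every finite subset of $\Z^d$ has a vertex with at least $d$ neighbors outside it, so such a layer can be eroded from its corners. We need surroundings that support it forever.

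\section{Silencing finitely many clocks}\label{silence}

The first lemma is deterministic. Call a set $D\subseteq\Pi$ \emph{closed} if it contains all parents of its elements.

\begin{lemma}\label{reschedule}
Fix $(\Delta_0,\Pi)$ and a finite closed set $D\subseteq\Pi$. For $e=\langle v,w\rangle$, put
\[\Delta^D(e)=\Delta_0(e)+\#\{\text{effective rings of $D$ at $v$ or $w$}\}\pmod2,\]
where effectiveness refers to $(\Delta_0,\Pi)$. Then a ring of $\Pi\setminus D$ is effective for $(\Delta^D,\Pi\setminus D)$ if and only if it is effective for $(\Delta_0,\Pi)$.
\end{lemma}

\begin{proof}
We use induction over the rings of $\Pi\setminus D$. Let $r=(v,t,b)$ be such a ring, assume the claim for its parents in $\Pi\setminus D$, and let $e=\langle v,w\rangle$.

Every ring of $D$ at $v$ or $w$ occurs before time $t$. Otherwise $r$ would be one of its parents and would belong to $D$. So the rings of $\Pi$ at $v$ or $w$ before time $t$ are of two kinds: \emph{all} rings of $D$ at $v$ or $w$, and certain parents of $r$ in $\Pi\setminus D$. The effective rings of the first kind are counted in $\Delta^D(e)$. Those of the second kind have the same outcome in both processes. By \eqref{parity}, the state of $e$ just before time $t$ is the same in both processes. This holds for every edge at $v$, so \eqref{rule} gives the same outcome for $r$.
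\end{proof}

\begin{corollary}\label{quiet}
Let $\Lambda$ be a finite set of $\F$-sites for $(\Delta_0,\Pi)$. Then there is a finite closed set $D\subseteq\Pi$ such that no vertex of $\Lambda$ ever flips in the process built from $(\Delta^D,\Pi\setminus D)$.
\end{corollary}

\begin{proof}
Let $D$ consist of the finitely many effective rings in $\Lambda$ and their ancestors, and apply Lemma \ref{reschedule}.
\end{proof}

The set $D$ depends on the entire future of the process. The next lemma shows that this does no harm when we only ask whether a probability is zero.

Let $X=(X_i)$ be a countable family of independent two-valued random variables, each taking both values with positive probability, and let $X$ be independent of $\Pi$. A \emph{modification} of $(X,\Pi)$ is a pair $(X',\Pi\setminus D)$, where $X'$ differs from $X$ in finitely many coordinates and $D\subseteq\Pi$ is finite and closed.

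\begin{lemma}\label{null}
Let $\mathcal N$ be a measurable set with $\Prob\big((X,\Pi)\in\mathcal N\big)=0$. Then a.s.\ no modification of $(X,\Pi)$ lies in $\mathcal N$.
\end{lemma}

\begin{proof}
Consider the maps $\varphi$ of the following form. Finitely many specified coordinates of $X$ are set to specified values, and for finitely many specified vertices $v$, all rings at $v$ in $(0,q_v]$ are deleted, with specified rational $q_v$. There are countably many such maps. A finite closed set meets the rings of each vertex in an initial segment, so every modification of $(X,\Pi)$ equals $\varphi(X,\Pi)$ for some $\varphi$.

Fix $\varphi$. Let $A$ be the event that the specified coordinates already have the specified values and that the specified intervals contain no rings. Then $\Prob(A)>0$. By independence, the law of $\varphi(X,\Pi)$ is the conditional law of $(X,\Pi)$ given $A$. Hence $\Prob(\varphi(X,\Pi)\in\mathcal N)=0$, and a union bound over $\varphi$ completes the proof.
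\end{proof}

\section{No fixation in the \texorpdfstring{$\pm J$ model on $\Z^d$}{+-J model on Zd}}\label{nofix}

We now show that, unless the $\I$-sites percolate, every trap occurs and survives with positive probability.

\begin{proposition}\label{plant}
Let $G$ have bounded degree. Let the variables $\Delta_0(e)$, $e\in E$, be independent of each other and of $\Pi$, each taking both values with positive probability. Assume that with positive probability there is no infinite $\I$-cluster. If there is a trap on $B$, then
\[\Prob(B\text{ is an $\I$-cluster})>0.\]
\end{proposition}

\begin{proof}
Let $\xi$ be a trap on $B$, and suppose the conclusion is false. Let $\mathcal N$ be the set of pairs $(\Delta_0,\Pi)$ for which $B$ is an $\I$-cluster, or for which $(\xi,\Pi)$ violates \eqref{trap}. This is a null set. By Lemma \ref{null} and the assumption, we can fix a pair $(\Delta_0,\Pi)$ that has no infinite $\I$-cluster and no modification in $\mathcal N$. We will construct a modification for which $B$ is an $\I$-cluster.

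\medskip
\emph{Step 1: A quiet boundary.}
Let $B'=B\cup\partial B$. Let $K$ be the union of $B'$ and all $\I$-clusters that meet $B'\cup\partial B'$. Then $K$ is finite. Any $\I$-site adjacent to $K$ belongs to one of these clusters, so $\partial K$ consists of $\F$-sites. No vertex of $\partial K$ is adjacent to $B$, since $B'\subseteq K$.

Apply Corollary \ref{quiet} with $\Lambda=\partial K$ to obtain $D$, and put $\Pi'=\Pi\setminus D$.

\medskip
\emph{Step 2: Clearing the inside.}
Define
\[\Delta'(e)=\begin{cases}\xi(e)&\text{if $e$ touches }K,\\ \Delta^D(e)&\text{otherwise.}\end{cases}\]
Then $(\Delta',\Pi')$ is a modification of $(\Delta_0,\Pi)$, so it is not in $\mathcal N$. In particular, $(\xi,\Pi')$ satisfies \eqref{trap}.

We compare three processes, all driven by $\Pi'$: the \emph{inner} process started from $\xi$, the \emph{outer} process started from $\Delta^D$, and the \emph{glued} process started from $\Delta'$. No vertex of $\partial K$ ever flips in the inner process, by \eqref{trap}, or in the outer process, by Step 1.

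\medskip
\emph{Step 3: The two sides do not interact.}
We claim that in the glued process, a ring at $v$
\begin{enumerate}[(a)]
\item has the same outcome as in the inner process, if $v\in K$;
\item has the same outcome as in the outer process, if $v\notin K\cup\partial K$;
\item is not effective, if $v\in\partial K$.
\end{enumerate}
We use induction over the rings. Let $(v,t,b)\in\Pi'$, assume the claim for its parents, and let $e$ be an edge at $v$.

If $e$ touches $K$, it starts in the same state as in the inner process. Its endpoints lie in $K\cup\partial K$. By (a) and (c), before time $t$ they have flipped at the same rings as in the inner process. So just before time $t$, the edge $e$ has the same state as in the inner process.

If $e$ does not touch $K$, it starts in the same state as in the outer process. Its endpoints lie outside $K$. By (b) and (c), just before time $t$ it has the same state as in the outer process.

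If $v\in K$, all edges at $v$ touch $K$, and (a) follows. If $v\notin K\cup\partial K$, none does, and (b) follows. Now let $v\in\partial K$. The edges from $v$ to $K$ do not touch $B$, so they are satisfied at all times in the inner process. The other edges at $v$ are in the same state as in the outer process. Thus $u_{t-}(v)$ is no larger in the glued process than in the outer process. Condition \eqref{rule} fails in the outer process, so it fails in the glued process as well. This proves (c).

\medskip
By (a) and \eqref{trap}, in the glued process all vertices of $B$ flip infinitely often, while those of $\partial B\subseteq K$ never flip. So $B$ is an $\I$-cluster for $(\Delta',\Pi')$, contradicting $(\Delta',\Pi')\notin\mathcal N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $n\in\N$. By Lemma \ref{ergodic}, it suffices to show that the origin lies in an $\I$-cluster of size at least $n$ with positive probability. The case $n=1$ gives the first assertion.

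Suppose first that there is a.s.\ an infinite $\I$-cluster. Then some fixed vertex lies in one with positive probability, and by translation invariance so does the origin.

Otherwise, for $\sigma_0$ in a set of positive measure, the conditional probability given $\sigma_0$ that there is no infinite $\I$-cluster is positive. Given such a $\sigma_0$, the variables $\Delta_0(e)$ satisfy the assumptions of Proposition \ref{plant}, because $0<\alpha<1$. By Lemma \ref{cube}, the cube $\{0,\dots,n-1\}^d$ is then an $\I$-cluster with positive conditional probability. Integrating over $\sigma_0$ completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{criterion}]
If $\nu$ has no atoms, the model is of type $\F$ by \cite{DN}. If $\nu$ has an atom and is not of the form $\alpha\delta_J+(1-\alpha)\delta_{-J}$ with $J\geq0$ and $\alpha\in[0,1]$, it is of type $\M$ by \cite[Thm.\ 4]{GNS}. Since $\nu$ is not a point mass, the only remaining case is $J>0$ and $\alpha\in(0,1)$, which is Theorem \ref{main}.
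\end{proof}

\begin{remark}
Let $G$ be any graph of bounded degree with a vertex as in Lemma \ref{single}. By Proposition \ref{plant}, for every fixed initial spin configuration, the $\pm J$ model on $G$ has an $\I$-site with positive probability. On periodic lattices with i.i.d.\ initial spins, ergodicity then gives a positive density of $\I$-sites. This covers the triangular, kagome, face-centered cubic and body-centered cubic lattices.
\end{remark}

\section{A case of slow relaxation}\label{homog}

In this section we consider the homogeneous ferromagnet on $\Z^d$ with $\lambda=\frac12$. Let $S_t$ be the set of vertices whose spin is $+1$ throughout $[0,t]$, and put $S=\bigcap_{t\geq0}S_t$. By the symmetry between the two spin values,
\[\rho:=\Prob(0\in S)=\tfrac12\,\Prob(\tau=\infty),\qquad \varepsilon(t):=\Prob(0\in S_t\setminus S)=\tfrac12\,\Prob(t<\tau<\infty).\]
We will show that if $\rho>0$ and $\varepsilon$ decays quickly, then $S$ forces every spin to be $+1$ at some time, which contradicts this symmetry.

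The induction on the dimension below goes back to van Enter \cite{vanEnter} and Schonmann \cite{Schonmann}, who treated independent sites. Their results were applied to the dynamics with independently frozen vertices in \cite{DEKNS}. Here the set $S$ is generated by the dynamics itself.

The first two lemmas are known in substance, cf.\ \cite{NNS,DL}. We include their short proofs.

\begin{lemma}\label{never}
If the model is not of type $\I$, then $\rho>0$.
\end{lemma}

\begin{proof}
The origin is an $\F$-site with positive probability. On this event, apply Corollary \ref{quiet} with $\Lambda=\{0\}$. Then $\Delta^D$ is the difference configuration of the spins obtained from $\sigma_0$ by flipping each vertex once for each of its effective rings in $D$. So with positive probability, $(\sigma_0,\Pi)$ has a modification with $\tau=\infty$. Lemma \ref{null} with $X=\sigma_0$ gives $\Prob(\tau=\infty)>0$.
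\end{proof}

For the rest of the section we use the marks differently. At a ring $(v,t,b)$, the spin at $v$ becomes $+1$ if $b$ plus the number of its neighbors with spin $+1$ exceeds $d$, and it becomes $-1$ otherwise. The process has the same law as before, and the updates now preserve the order of configurations.

\begin{lemma}\label{fkg}
Increasing events that depend on the restriction of $S$ to a finite set are positively correlated.
\end{lemma}

\begin{proof}
Put $\zeta_t(v)=\mathbf 1_{\{\sigma_t(v)=+1\}}+\mathbf 1_{\{v\in S_t\}}$. A ring at $v$ with mark $b$ replaces $\zeta(v)$ by $\max\{\zeta(v),1\}$ if $b$ plus the number of neighbors $w$ with $\zeta(w)\geq1$ exceeds $d$, and by $0$ otherwise. This is an increasing map that changes only one coordinate.

Harris' theorem \cite{Harris} states that a monotone continuous-time Markov chain on a finite partially ordered set preserves positive correlations if it jumps only between comparable states. It applies to $\zeta$ on $W\cup\partial W$ when only the rings in a finite set $W$ are used, and the initial law is a product measure. Let $W\uparrow\Z^d$, using that every ring has finitely many ancestors, and then let $t\to\infty$.
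\end{proof}

A \emph{$k$-cube of side $n$} is the image of $\{0,\dots,n-1\}^k\times\{0\}^{d-k}$ under a symmetry of $\Z^d$. A set $A$ \emph{spans} a $k$-cube $Q$ if all of $Q$ can be obtained from $A\cap Q$ by repeatedly adding a vertex of $Q$ with at least $k$ neighbors in the current set. In particular, a $0$-cube is always spanned. Let $q_k(n)$ be the probability that $S$ does not span a given $k$-cube of side $n$.

\begin{proposition}\label{span}
Assume that $\rho>0$ and $\varepsilon(t)=O(t^{-a})$ for some $a>d$. Then for $0\leq k\leq d$ and all $\gamma<a-k$, we have $q_k(n)=O(n^{-\gamma})$ as $n\to\infty$ along the powers of $2$.
\end{proposition}

\begin{proof}
Since $q_0=0$, we may take $k\geq1$ and assume the claim for $k-1$.

Let $Q$ be a $k$-cube of side $n$, and let $m$ divide $n$. Partition $Q$ into $k$-cubes of side $m$, called \emph{tiles}. A \emph{slice} is a $(k-1)$-cube obtained from a tile by fixing one of its $k$ coordinates. There are at most $km(n/m)^k$ slices. We observe:
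\begin{equation}\label{grow}
\text{if $S$ spans one tile and all slices, then it spans $Q$.}
\end{equation}
Indeed, once a tile is filled, an adjacent tile can be filled slice by slice. Each vertex of the next slice has a neighbor in the previous one, so it needs only $k-1$ neighbors within its own slice.

\medskip
\emph{Step 1: A uniform lower bound.}
Since $a-(k-1)>1$, we can choose $j_0$ with
\[\sum_{j\geq j_0}k\,2^{j+k}\,q_{k-1}(2^j)\leq\tfrac12.\]
Consider nested $k$-cubes of sides $2^{j_0},2^{j_0+1},\dots,2^j$ with a common corner, and apply \eqref{grow} with $n=2m$ to each consecutive pair. With probability at least $\frac12$, the set $S$ spans all slices involved. If it also contains the smallest cube, it spans the largest. By Lemma \ref{fkg},
\begin{equation}\label{lower}
1-q_k(2^j)\geq c:=\tfrac12\,\rho^{2^{j_0k}}>0\quad\text{for all }j\geq j_0.
\end{equation}

\medskip
\emph{Step 2: Independent attempts.}
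Let $n=2^j$ and $m=2^{j-\lceil\sqrt j\,\rceil}$, with $j$ large. Put
\[\ell=\frac m2\qquad\text{and}\qquad t=\frac{\ell}{\mathrm e^2\,(2d+1)},\]
so that the bound in \eqref{cone} is at most $\mathrm e^{-\ell}$. Select every second tile in one row of tiles of $Q$, which gives $n/(2m)$ tiles. For a selected tile $C$, let $A_C$ be the event that $S_t$ spans $C$ and that no chain of $\ell$ rings starts in $C$ during $(0,t]$.

This event is determined by the rings and initial spins at distance less than $\ell$ from $C$. These neighborhoods are disjoint, so the events $A_C$ are independent. Since $S\subseteq S_t$, the bounds \eqref{cone} and \eqref{lower} give $\Prob(A_C)\geq c-m^k\mathrm e^{-\ell}\geq\frac c2$ for large $j$.

If some $A_C$ occurs and $S_t\cap Q=S\cap Q$, then $S$ spans a tile. Hence, by \eqref{grow},
\[q_k(n)\leq\big(1-\tfrac c2\big)^{n/(2m)}+n^k\,\varepsilon(t)+km\Big(\frac nm\Big)^k q_{k-1}(m).\]
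The ratio $n/m$ is $n^{o(1)}$ and grows faster than $\log n$. The first term therefore decays faster than any power of $n$. The second is at most $n^{k-a+o(1)}$, and by the induction hypothesis so is the third.
\end{proof}

\begin{proof}[Proof of Theorem \ref{slow}]
Suppose that the model is not of type $\I$ and that $\E[\tau^a\mathbf 1_{\{\tau<\infty\}}]<\infty$ for some $a>d$. Then $\rho>0$ by Lemma \ref{never}, and $\varepsilon(t)=O(t^{-a})$ by Markov's inequality. Proposition \ref{span} gives $q_d(2^j)\to0$. So a.s.\ $S$ spans some $d$-cube containing the origin.

Fix a $d$-cube $Q\ni0$ and a deterministic set $A\subseteq Q$ that spans it. List $Q\setminus A$ as $v_1,\dots,v_r$ so that each $v_i$ has at least $d$ neighbors in $A\cup\{v_1,\dots,v_{i-1}\}$. For $s\in\N$, consider the event that the rings in $Q$ during $(s,s+1]$ occur exactly at $v_1,\dots,v_r$, in this order and all with mark $1$. These events are independent and have the same positive probability, so a.s.\ one of them occurs. If $A\subseteq S$, then at the end of that time interval all spins in $Q$ equal $+1$.

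There are only countably many pairs $(Q,A)$. Hence the spin at the origin a.s.\ takes the value $+1$ at some time. But by symmetry it equals $-1$ forever with probability $\rho>0$, a contradiction.
\end{proof}

\section{Further research}\label{future}

For $d\geq3$ it remains to decide whether the $\pm J$ model has $\F$-sites. We expect that it does, so that it is of type $\M$ as in the plane. Our method does not address this, since it needs a boundary of $\F$-sites to start from. It also gives no numerical lower bound on the density of $\I$-sites, because we have no control on the size of the set $D$.

A related question is whether the $\I$-sites percolate. If they do not, Proposition \ref{plant} shows that cubes of every size occur as $\I$-clusters, and one would like to know the tail of the cluster size.

Finally, convergence for the homogeneous ferromagnet with $d\geq3$ and $\lambda=\frac12$ is still open. The results of Section \ref{silence} apply to it, but Step 2 in the proof of Proposition \ref{plant} does not. Every cycle carries an even number of unsatisfied edges, so the differences cannot be overwritten freely.

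\end{document}
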